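# Emergence of a true random walk for atoms in time-dependent optical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that an atom in a cavity pumped at two frequencies hops between lattice sites in a seemingly random way. We prove that, for small recoil frequency, the noise-free atom–field equations generate a true random walk as the time $T$ between jumps grows. The joint law of $N$ jumps lies within $O(NT^{-1/6})$ of that of independent fair coins, and the exponent is optimal. We also derive the leading memory effect. It links only consecutive jumps, oscillates with the phase accumulated in a trapping site, and moves the spreading rate both below and above its ideal value.

## I. Introduction

Light in a resonator can trap an atom and, through its delayed response, damp the atomic motion [1]. Modulated or tilted standing waves also produce erratic walks without any noise [2,3]. Hinkel, Ritsch and Genes [4] found such a walk for an atom driven through a cavity mirror and from the side at two different frequencies. Their simulations gave nearly binomial site distributions, weak jump correlations and a diffusion constant that varies non-monotonically with the jump period. They conjectured that this variation reflects the phase of the oscillation inside a site. Neither the randomness nor the correlations were derived from the equations of motion.

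Several related problems are well understood. The outcome of one slow separatrix crossing has a rigorous probabilistic description, although Neishtadt [5] lists the independence of consecutive crossings as an open question. A slowly opening symmetric well is described by the second Painlevé equation [6–8]. Periodic repetition of such a passage can produce chaotic hysteresis [9] or stable periodic orbits [10], and long relaxation stages reduce forced oscillators to circle maps [11]. For the standard map with large parameter, finite-time mixing has been proved [12] and oscillating corrections to diffusion are known [13]. We are not aware of a derivation of the joint law of successive jumps for the cavity system or for these slow-passage models.

Here we derive that law for the coupled atom–field equations of Ref. [4]. We obtain the sharp rate of convergence to a fair random walk and the leading jump correlation, which establishes the conjectured phase dependence at long jump periods. The proof adapts two known ideas: transporting densities along expanding curves, as in Ref. [12], and relating Painlevé poles to anharmonic oscillators [14].

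Section II introduces the model and Sec. III states the results, which are proved in Sec. IV. Section V treats phase locking and the range of validity, and Sec. VI concludes.

## II. Model

We use the low-saturation mean-field equations of Ref. [4] for the cavity amplitude $\alpha$, the dipole $\beta$, the position $x$ and the momentum $p$:

$$
\begin{aligned}
\dot\alpha&=(-\kappa+i\Delta_c)\alpha-gf\beta+\eta_L, &\dot x&=2\omega_r p,\\
\dot\beta&=(-\gamma+i\Delta_a)\beta+gf\alpha+\eta_Te^{i\tau}, &\dot p&=2g\sin x\,\mathrm{Im}(\alpha^*\beta).
\end{aligned}\tag{1}
$$

Here $f=\cos x$, $\tau=\delta_Tt$ is the beat phase, $\gamma>0$, and $\kappa=1$ sets the unit of frequency. The sites are at $x\in\pi\mathbb Z$ and the jump period is $T=\pi/\delta_T$. The equations are invariant under the reflection $(x,p)\to(-x,-p)$ and the shift $(x,\tau,\beta)\to(x+\pi,\tau+\pi,-\beta)$.

Write the equations for $Z=(\alpha,\beta)$ as $\dot Z=-\mathsf M(f)Z+\boldsymbol\eta(\tau)$. The steady state $Z_0=\mathsf M^{-1}\boldsymbol\eta$ and the retardation term $Z_1=\mathsf M^{-1}\partial_fZ_0$ define a force coefficient and a friction coefficient,

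$$
K(f,\tau)=-2g\,\mathrm{Im}(\alpha_0^*\beta_0),\qquad
\Gamma(f,\tau)=-2g\,\mathrm{Im}(\alpha_0^*\beta_1+\alpha_1^*\beta_0).\tag{2}
$$

We assume

$$
\partial_fK>0\ \text{ and }\ \Gamma>0\quad\text{for all }|f|\le1\text{ and }\tau,\qquad \min_\tau K(1,\tau)<0.\tag{3}
$$

Thus the wells sit at the antinodes, the light cools, and the transverse pump is above the jump threshold.

These conditions are open in the parameters. For $\gamma=\kappa$ and $\Delta_a=\Delta_c=\Delta$ the modes $\alpha\pm i\beta$ decouple. With $\Delta_\pm=\Delta\pm gf$ and $W_\pm=|\eta_L\pm i\eta_Te^{i\tau}|^2$ one finds

$$
K=\frac g2\sum_\pm\frac{\pm W_\pm}{\kappa^2+\Delta_\pm^2},\qquad
\Gamma=-2g^2\kappa\sum_\pm\frac{W_\pm\Delta_\pm}{(\kappa^2+\Delta_\pm^2)^3}.\tag{4}
$$

Conditions (3) then hold if $\Delta<-g<0$ and

$$
\frac{(\eta_L-\eta_T)^2}{\kappa^2+(\Delta+g)^2}<\frac{(\eta_L+\eta_T)^2}{\kappa^2+(\Delta-g)^2}.
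$$

This includes the optical parameters of Ref. [4]: $\Delta=-1.5$, $g=0.01$, $\eta_L=1$ and $\eta_T=0.55$.

The stiffness of the even sites, $k(\tau)=K(1,\tau)$, is a constant plus a sinusoid. Its mean is positive because $k(\tau)+k(\tau+\pi)=K(1,\tau)-K(-1,\tau)>0$. We can therefore move the origin of $\tau$ so that $k>0$ on $[-\pi,0)$, $k(0)=0$ and $k_1=-k'(0)>0$. With $\omega=\sqrt k$ and $\omega_0=\omega(-\pi)$ we define

$$
\mu=\sqrt{2\omega_r},\quad \epsilon=\frac{\pi}{\mu T},\quad \nu=(k_1\epsilon)^{1/3},\quad L=\frac{\omega_0}{\nu},\quad \Omega=\frac\mu\pi\int_{-\pi}^0\omega\,d\tau.\tag{5}
$$

Note that $L\propto T^{1/3}$ and that $\Omega$ is the mean trap frequency between two jumps.

## III. The random walk – main results

### A. Discrete process – single jumps

The atom starts near $x=0$ at $\tau=-\pi$. Let $X_n$ be the integer nearest to $x/\pi$ at $\tau=(n-\frac12)\pi$, and let $j_n=X_{n+1}-X_n$. We discard $j_0$, which depends on the preparation.

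When a well opens, the rescaled position will be shown to follow the Painlevé equation

$$
u''=su+2u^3,\tag{6}
$$

with

$$
u=d\,|s|^{-1/4}\left[\sin\left(\theta+\theta_0-\tfrac23|s|^{3/2}+\tfrac34d^2\ln|s|\right)+o(1)\right],\qquad s\to-\infty.\tag{7}
$$

Cooling fixes the amplitude $d>0$, given in Eq. (18). The phase $\theta$ decides the direction and the moment of escape.

**Proposition.** For each $d>0$ the offset $\theta_0$ can be chosen so that the following holds. If $\sin\theta\ne0$, the solution (7) has a first real pole $h(\theta)=h(\theta+\pi)$, which it approaches with the sign of $\sin\theta$. On $(0,\pi)$ the function $h$ is smooth and tends to $+\infty$ at both ends. It has exactly one critical point $\theta_c$, and $h''(\theta_c)>0$.

A late departure becomes a phase lag in the next well, so the next phase is approximately $\text{const}-Lh(\theta)$. This strong stretching generates the randomness. It fails only near $\theta_c$, which is the source of the remaining memory.

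### B. Discrete process – ensemble statistics

**Theorem.** Assume (3), fix the initial values of $\alpha$ and $\beta$, and fix a sufficiently small $\omega_r$. Let the initial $(x,p)$ have a bounded density of bounded variation, supported in a sufficiently small neighborhood of the origin. A uniform distribution on a small box is an example. Then, as $T\to\infty$:

(a) There is a constant $C$ such that, for every $N$ and every set $\mathcal A$ of jump sequences,

$$
\left|\,\mathrm{Prob}[(j_1,\dots,j_N)\in\mathcal A]-\mathrm{Prob}_{\rm coin}[\mathcal A]\,\right|\le CN\,T^{-1/6}.\tag{8}
$$

Here $\mathrm{Prob}_{\rm coin}$ refers to independent, equally likely steps $\pm1$.

(b) For fixed $n,m\ge1$,

$$
\langle j_n^2\rangle=1+o(T^{-1/6}),\qquad \langle j_nj_{n+m}\rangle=\delta_{m1}\,\mathcal C(T)+o(T^{-1/6}),\tag{9}
$$

where

$$
\mathcal C(T)=\sqrt{\frac{32}{\pi^3L\,h''(\theta_c)}}\ \sum_{l=1,3,5,\dots}\frac{\sin(l\Theta-\pi/4)}{l^{3/2}}.\tag{10}
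$$

The phase $\Theta=\Omega T+O(T^{1/3})$ is continuous in $T$ and independent of the initial ensemble.

The series in Eq. (10) is continuous, nonzero at $\Theta=0$, and changes sign under $\Theta\to\Theta+\pi$. The exponent in Eq. (8) is therefore optimal. For fixed $N$,

$$
\langle(X_{N+1}-X_1)^2\rangle=N+2(N-1)\,\mathcal C(T)+o(T^{-1/6}).\tag{11}
$$

Slower and faster spreading thus alternate indefinitely as the in-well phase $\Theta$ grows.

## IV. Analytical results

Constants $c,C>0$ may depend on the optical parameters and on $\mu$, but not on $T$. We set $\Lambda=\ln(1/\nu)$. The symbol $\tilde O$ denotes a bound up to a factor $\exp(C\Lambda^{2/3})$, which grows more slowly than any power of $1/\nu$.

### A. Elimination of the dipole and the field

From now on $t$ stands for $\mu t$, and $v=\mu p$. Then $\dot x=v$, $\dot\tau=\epsilon$ and $\mu\dot Z=-\mathsf MZ+\boldsymbol\eta$. The last equation contracts uniformly, since $\mathsf M+\mathsf M^\dagger=2\,\mathrm{diag}(\kappa,\gamma)$. We cut off the slow equations symmetrically at large $|v|$. Section IV B shows that the cutoff is never reached.

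For small $\mu$, Fenichel's theorem [15] gives an invariant manifold $Z=Z_0+\mu Z_1v\sin x+O(\mu^2+\mu\epsilon)$. It has any prescribed finite smoothness, also in $\epsilon$, and it inherits both symmetries. Every trajectory converges exponentially to a trajectory on this manifold. For fixed initial $Z$, the two starting points $(x,v)$ are related by a smooth near-identity map, which fixes the origin by symmetry.

It therefore suffices to prove the theorem for the exact reduced equation

$$
\ddot x=-\mathcal K\sin x,\qquad \mathcal K=K+\mu\Gamma v\sin x+O(\mu^2+\mu\epsilon),\tag{12}
$$

where the error bound also holds for derivatives. Near $x=0$, reflection symmetry gives

$$
\ddot x=-kx+xq,\qquad q=c_1x^2-c_2xv+c_3v^2+O(x^4+v^4).\tag{13}
$$

Up to $O(\mu^2+\mu\epsilon)$ we have $c_1(0)=\frac12\partial_fK(1,0)$ and $c_2(\tau)=\mu\Gamma(1,\tau)$, so both are positive.

At $\epsilon=0$ the coefficient $k$ equals $K(1,\tau)$ exactly, since an atom resting at a site with $Z=Z_0$ is an equilibrium. For $\epsilon>0$ it changes by $O(\epsilon)$, and we move the origin of $\tau$ to its zero. The constants $k_1$, $\omega_0$, $\Omega$ and $d$ are evaluated at $\epsilon=0$.

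### B. Energy balance and recapture

The part of $\mathcal K$ that is odd in $v$ is also odd in $x$ about every site. Hence $\mathcal K=\mathcal K_e(x,Q,\tau)+\mu\tilde\Gamma v\sin x$, with $Q=v^2/2$ and $\tilde\Gamma=\Gamma+O(\mu+\epsilon)>0$.

Extend $\mathcal K_e$ to $Q<0$, keeping it even in $x$ and close to $K$. Let $H(x,Q,\tau)$ be the value at $x=0$ of the solution of $dQ/dx=-\mathcal K_e\sin x$ through $(x,Q)$. This energy is even and $2\pi$-periodic in $x$, has $\partial_QH>0$, and obeys

$$
\dot H=-\mu\tilde\Gamma\,\partial_QH\,v^2\sin^2x+O(\epsilon).\tag{14}
$$

*All jumps are bounded.* Above a fixed energy the atom crosses a lattice period in bounded time and loses a fixed amount of $H$. Thus $H$ and $v$ stay bounded, and $\int v^2\sin^2x\,dt\le C$ over each jump period.

Any trip between adjacent sites passes $f=\frac12$ and $f=-\frac12$. Since $\partial_fK>0$, either the trip lasts at least $c/\epsilon$, or the force is bounded away from zero at one of these two points. In the second case the trip contributes at least $c$ to the integral. Hence $|j_n|\le C$ on every trajectory.

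*An escaping atom is caught by the next site.* Freeze $\tau=\epsilon=0$. Then $\mathcal K|_{v=0}\le-c(1-\cos x)$, because $K$ satisfies this bound and the correction in Eq. (12) is $O(\mu^2)(1-\cos x)$. The level $H=0$ therefore has $Q>0$ on $(0,2\pi)$ and encloses a single equilibrium, $(\pi,0)$.

Let the atom pass a small fixed position $x_d>0$ with velocity $v_d\asymp x_d^2$, so that $H=O(x_d^4)$. While $H\ge0$ it moves to the right, and crossing $[\pi/3,2\pi/3]$ costs an energy that is bounded below independently of $x_d$. For small $x_d$ it thus enters $H<0$ before reaching $\pi$. By LaSalle's principle it converges to $(\pi,0)$.

By compactness, a fixed time suffices to enter a given neighborhood of $(\pi,0)$. The same holds for the unfrozen motion when $\tau$ and $\epsilon$ are small.

### C. Motion inside a trapping site

Put $x=\sqrt{2I/\omega}\sin\phi$, $v=\sqrt{2I\omega}\cos\phi$ and $\ell=\ln I$. Equation (13) becomes

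$$
\dot\ell=\frac q\omega\sin2\phi-\frac{\dot\omega}\omega\cos2\phi,\qquad
\dot\phi=\omega-\frac q\omega\sin^2\phi+\frac{\dot\omega}{2\omega}\sin2\phi.\tag{15}
$$

All terms except $\omega$ are $O(\omega\varrho)$, where $\varrho=(I+\epsilon)/\omega^3$. They keep this order under $\partial_\ell$, $\partial_\phi$ and $\omega^2\partial_\tau$.

For small $\varrho$ we subtract from $\ell$ and $\phi$ the $\phi$-antiderivatives of the oscillating terms, divided by $\omega$. This changes the variables by $O(\varrho)$ and respects the reflection $\phi\to\phi+\pi$. In the new variables,

$$
\dot\ell=-aI+O(\omega\varrho^2),\qquad \dot\phi=\omega-bI+O(\omega\varrho^2),\tag{16}
$$

with $a=c_2/2\omega$ and $b=3c_1/4\omega^2+c_3/4$. The remainders keep their order under the same derivatives.

For $w=1/I$ and a variation $\delta=(\delta\ell,\delta\phi)$, with $\delta w=-w\,\delta\ell$, we get

$$
\dot w=a+O(w\omega\varrho^2),\quad \delta\dot w=O(w\omega\varrho^2)|\delta|,\quad \delta\dot\phi=-bI\,\delta\ell+O(\omega\varrho^2)|\delta|.\tag{17}
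$$

We define the reference action $I_*=e^{\ell_*}$ and the amplitude $d$ by

$$
\frac1{I_*(\tau)}=\frac1\epsilon\int_{-\pi}^\tau a\,d\tau',\qquad d^2=\frac{c_1(0)}{k_1\int_{-\pi}^0a\,d\tau}.\tag{18}
$$

We observe the atom at the section $\tau=-\pi/2$ and identify successive sections by the shift symmetry. There we use $\ell$ and $\theta=\phi+\text{const}$, with the constant fixed in Sec. IV E. A graph $\ell(\theta)$ over $0\le\theta<2\pi$ is called *admissible* if

$$
|\ell-\ell_*|+|d\ell/d\theta|\le\nu^{3/2}.
$$

*Cooling.* Suppose the action is $I_e\in[\nu,I_0]$ at a time $t_e$ within $\tilde O(1/\nu)$ of the instant $\tau=-\pi$. Here $I_0$ is small and fixed. Up to the section, $\omega\asymp1$ and $\dot w=a+O(I)$, so $w\asymp w_e+t-t_e$. At the section this gives $w=1/I_*+\tilde O(1/\nu)$, that is, $\ell-\ell_*=\tilde O(\nu^2)$.

Let $\|\delta\|$ be the supremum of $|\delta|$ along the way. Integrating Eq. (17) gives

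$$
|\delta\ell|\le\frac{w_e}w|\delta\ell_e|+C\frac{\ln(w/w_e)}w\|\delta\|,\qquad
|\delta\phi-\delta\phi_e|\le C|\delta\ell_e|+CI_e\|\delta\|.\tag{19}
$$

For small $I_0$ it follows that $\|\delta\|\le C|\delta_e|$. This holds from any later starting time too, so a forcing term $F$ in the variational equation contributes at most $C\int|F|dt$.

*The initial ensemble.* Discard the mass $O(\nu)$ with $I<\nu$ and slice the rest into circles of constant $I$. Along a circle, Eq. (19) gives $\delta\phi=1+O(I_0)$ and, at the section, $\delta\ell=\tilde O(\epsilon)$. The second variation has forcing $O(I\delta\ell^2+I^2)=O(I^2)$ and is bounded.

The ensemble therefore arrives as a mixture of densities $\rho(\theta)$ on admissible curves. The norms $\|\rho\|=\sup|\rho|+\mathrm{Var}\,\rho$, with Var the total variation, have a bounded integral over the mixture.

*Dependence on the departure.* Suppose the atom left the previous site through $x_d$ at time $t_d=\tilde O(1/\nu)$, counted from that site's threshold, with velocity $v_d\asymp x_d^2$. By Sec. IV B, $c\le I_e\le I_0$ a fixed time later. At that time the variation with respect to $t_d$ is $-(\dot\ell,\dot\phi)+O(\epsilon)$.

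Consider the vector $(-\dot\ell,\,-\dot\phi+\omega-\omega_e)$, where $\omega_e$ is the frequency at $t_e$. Differentiating Eq. (16) in time shows that it solves the variational equation up to a forcing $O(\epsilon I+I^2|\omega-\omega_e|)=O(\epsilon I)$. The integral of this forcing is $O(\epsilon\Lambda)$. Together with Eq. (19), we obtain at the section

$$
\partial_{t_d}\phi=-\omega_0+\tilde O(\nu^2),\qquad \partial_{v_d}\phi=O(1),\qquad \partial_{t_d}\ell,\ \partial_{v_d}\ell=\tilde O(\epsilon).\tag{20}
$$

### D. The escape time: proof of the proposition

The averaging step also applies to Eq. (6), with $\omega=|s|^{1/2}$, $q=2u^2$ and $\varrho\asymp|s|^{-3/2}$. The quantities $\sqrt{2I}$ and $\phi+\frac23|s|^{3/2}-\frac32I\ln|s|$ then vary at a rate $O(|s|^{-5/2})$, up to logarithms, and so do their derivatives with respect to initial data. They converge to $d$ and $\theta+\theta_0$ with error $O(|s|^{-3/2})$, again up to logarithms. Thus $(d,\theta)$ are smooth coordinates on the solutions (7).

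*Direction of escape.* A nonzero solution with $uu'\ge0$ at some $s>0$ blows up. A solution that exists for all large $s$ therefore decays. The decaying solutions satisfy $u\sim\chi\,\mathrm{Ai}(s)$, and they have the form (7) exactly when $\chi^2=1-e^{-\pi d^2}$ [16,17]. So just two phases, differing by $\pi$, avoid a pole.

At these phases the decaying solution of the linearized equation is $\partial_\chi u$, which changes $d$. Hence $U=\partial_\theta u$ is independent of it and grows like $\pm\mathrm{Bi}(s)$. We call $\theta=0$ the phase with the plus sign.

Take $s_0$ large, so that $U,U'>0$ at $s_0$ for all small $|\theta|$. Comparing $U''=(s+6u^2)U$ with the Airy equation gives, for small $\theta\ge0$ and from $s_0$ up to the pole,

$$
U,\ U'\ge c\,\mathrm{Bi}(s),\qquad u\ge u|_{\theta=0}+c\,\theta\,\mathrm{Bi}(s).\tag{21}
$$

Small negative $\theta$ is analogous and describes $\theta$ near $\pi$ by symmetry.

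The solutions of Eq. (6) are meromorphic, with simple poles that move smoothly with the data [17]. The sign of the blow-up is therefore positive on all of $(0,\pi)$. Continuous dependence gives $h\to\infty$ at both ends.

*A spectral identity.* Equation (6) is the compatibility condition of

$$
\partial_y\psi=\begin{pmatrix}s+2u^2-4y^2&4uy+2u'\\4uy-2u'&4y^2-s-2u^2\end{pmatrix}\psi,\qquad
\partial_s\psi=\begin{pmatrix}y&-u\\-u&-y\end{pmatrix}\psi.\tag{22}
$$

This is the Flaschka–Newell system at spectral parameter $iy$, conjugated by $\mathrm{diag}(i,1)$. Let $\psi\sim e^{sy-4y^3/3}(1,0)^{\mathsf T}$ as $y\to+\infty$. The normalized solution decaying at $-\infty$ is $(\psi_2(-y),\psi_1(-y))^{\mathsf T}$.

By the Stokes relations, the determinant of these two solutions is $1-\mathsf s_1\mathsf s_3$, where $\mathsf s_i$ are the Stokes multipliers. For the real solutions (7), the connection formula states that $\mathsf s_3=\mathsf s_1^*$ and $1-|\mathsf s_1|^2=e^{-\pi d^2}$ [17].

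Set $\zeta=\psi_1-\psi_2$ and $P=s+2u^2+2u'-4y^2$. Then $\zeta_y=P(\psi_1+\psi_2)-4uy\zeta$, and evaluating the determinant at $y=0$ gives

$$
e^{-\pi d^2}=\left.\zeta\zeta_y/P\right|_{y=0}.\tag{23}
$$

Eliminating $\psi_1+\psi_2$ from Eq. (22) gives

$$
\zeta_{yy}=\frac{P_y}P(\zeta_y+4uy\zeta)+\left[(4y^2-s)^2-4(u'^2-su^2-u^4+u)\right]\zeta.\tag{24}
$$

With $\sigma=h-s$, the Laurent series at the pole is $u=\sigma^{-1}-h\sigma/6+\sigma^2/4+u_3\sigma^3+\cdots$. Hence $\sigma^2P\to4$, and $4(u'^2-su^2-u^4+u)$ has a finite limit $E$, equal to $-40u_3$ plus a function of $h$. The pair $(h,E)$ thus determines the solution.

The second equation in (22) shows that $\zeta$ has at most a simple pole at $s=h$. By Eq. (24), $Y=\lim\sigma\zeta$ satisfies

$$
-Y''+(4y^2-h)^2Y=EY.
$$

To normalize $Y$, consider a small circle around $h$ in the complex $s$ plane. There Eq. (22) gives, uniformly,

$$
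e^{4y^3/3-sy}\zeta=1+\frac1{2y}\left(u+\int u^2ds\right)+O(y^{-2}).
$$

After multiplication by $\sigma$ both sides are holomorphic inside the circle, so the maximum principle extends the expansion to its center. It follows that $Y\sim y^{-1}e^{hy-4y^3/3}$, independently of $E$. Equation (23) becomes

$$
e^{-\pi d^2}=\tfrac14\,Y(0)\,Y'(0).\tag{25}
$$

*The critical point.* With this normalization, $Y(0)$ and $Y'(0)$ are entire functions of $E$ of order $3/4$ [18]. Their zeros are the odd and even levels $E_n(h)$ of the double well $(4y^2-h)^2$, which are real. For $D(h,E)=-\ln[Y(0)Y'(0)/4]$, Hadamard's factorization gives

$$
D_{EE}=\sum_n(E-E_n)^{-2}>0.
$$

The curve $\theta\mapsto(h,E)$ is injective, has nonzero velocity and lies in the level set $D=\pi d^2$. Where $h'=0$ we have $E'\ne0$ and hence $D_E=0$. A second differentiation gives $D_hh''+D_{EE}E'^2=0$, so $h''\ne0$.

The curve never meets a level $E_n(h)$, so it stays in one spectral gap. There $D$ is strictly convex in $E$, and $h$ takes each value at most twice. Since $h\to\infty$ at both ends, $h$ has no local maximum. It therefore has exactly one critical point, a nondegenerate minimum. ∎

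### E. Passage through the threshold and return map

Put $s=\nu t$, with $t=0$ at $\tau=0$, and $x=\nu u\sqrt{2/c_1(0)}$. Equation (13) becomes

$$
u''=su+2u^3+r,\qquad r=u\,O\!\left(\nu|uu'|+\nu^2(1+s^2+u'^2+u^4)\right).\tag{26}
$$

Being a Taylor remainder, $r$ obeys the corresponding differentiated bounds. We follow a point of an admissible curve with $\varsigma=|\sin\theta|\ge\nu^{2/3}$. By symmetry we take $0<\theta<\pi$.

*Step 1: approach.* Let $S=\nu^{-1/2}$. From the section to $s=-S$ we have $I\asymp\epsilon$ and $\varrho\asymp|s|^{-3/2}$. Hence $\int\omega\varrho^2dt=O(\nu^{3/4})$ and $\int|b|I\,dt=O(\Lambda)$. By Eqs. (16) and (17), the quantities $\ell-\ell_*$ and $\phi-\int(\omega-bI_*)dt$ change by $\tilde O(\nu^{3/4})$. So do their derivatives along the curve.

At $s=-S$, the values of $I_*$ and $\omega$ equal $I_*(0)$ and $\nu S^{1/2}$ up to relative errors $O(\nu^{3/4})$. The Painlevé solution through the point $(u,u')$ therefore has coordinates $(d,\theta)+\tilde O(\nu^{3/4})$. Here $d$ is given by Eq. (18), and $\theta$ is the section angle $\phi$ plus a constant. This fixes the constant left open in Sec. IV C, which equals $\epsilon^{-1}\int_{-\pi/2}^0\omega\,d\tau+O(\Lambda)$.

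From $-S$ to a large fixed negative time $-S_0$, these coordinates drift at the rate

$$
r\,\partial_{u'}(d,\theta)=\tilde O(\nu|s|^{-1/2}+\nu^2|s|^{3/2}).
$$

The same bound holds for the derivatives of the rate, and its integral is $\tilde O(\nu^{3/4})$. At $-S_0$ the true motion thus agrees with the solution (7) to $\tilde O(\nu^{3/4})$, including one derivative along the curve. Derivatives with respect to the section value of $\ell$ are $\tilde O(1)$.

*Step 2: growth.* Let $R=\Lambda^{1/2}$, $s_+=\max(s,0)$ and $G(s)=\exp(\frac23s_+^{3/2})$. Let $s_R$ be the first time at which the solution (7) reaches $R$. Then

$$
|s_R|+\int_{-S_0}^{s_R}u^2ds=O(\Lambda^{2/3}),\qquad G(s_R)=\tilde O(1/\varsigma).\tag{27}
$$

Away from $\theta=0,\pi$ this follows from the Laurent series. Near these phases it follows from Eq. (21) and from $u'\ge\sqrt{u^4-1}$, which holds once $u>1$.

Apply Gronwall's inequality to $|U'|+\sqrt{1+s_+}\,|U|$. By Eq. (27), the linearized equation amplifies by at most $\tilde O(G(s_2)/G(s_1))$ between times $s_1<s_2\le s_R$. Variation of constants gives $\partial_\theta u=\tilde O(G)$ and $\partial_\theta^2u=\tilde O(G^2)$.

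In this range $r=\tilde O(\nu)$. The true motion therefore differs from the solution (7) by $\tilde O(\nu^{3/4}G)=o(1)$. Its $\theta$-derivative differs by $\tilde O(\nu^{3/4}G^2)$.

We also need a lower bound on $|h'|$ near $\theta=0$. Integrating $\partial_\theta u=\tilde O(G)$ in $\theta$ gives $1/G(s_R)=\tilde O(\varsigma)$. For $u\ge\frac12$,

$$
(u'+u)''-(s+6u^2)(u'+u)=u-4u^3\le0.
$$

By Eq. (21) and comparison, $U\ge cR^{-3}\mathrm{Bi}(s_R)(u'+u)$ for $s\ge s_R$. Since $U/u'\to-h'$ at the pole, and the other end is symmetric,

$$
1/|h'|=\tilde O(\varsigma)\qquad\text{near }\theta=0,\pi.\tag{28}
$$

*Step 3: departure.* The identity $(u'^2-su^2-u^4)'=-u^2$ and Eq. (27) show that $z=u'/u^2$ equals $1+o(1)$ at $u=R$. From there to $x=x_d$ we use $\ln u$ as the independent variable:

$$
\frac{dz}{d\ln u}=\frac{2+s/u^2+r/u^3}z-2z,\qquad \frac{ds}{d\ln u}=\frac1{uz}.\tag{29}
$$

The term $r/u^3$ and its derivatives in $(s,z)$ are $O(\nu u)=O(x_d)$. For small $x_d$ the interval $\frac12\le z\le2$ is thus invariant, which gives $v_d\asymp x_d^2$.

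The first right-hand side has $z$-derivative below $-1$. The second is $O(1/u)$ together with its derivatives, hence integrable in $\ln u$. Consequently the flow has bounded first and second derivatives in the initial data.

Dropping $r$ changes $z$ by $O(\nu u)$ and $s$ by $O(\nu\ln u)$, and likewise for their first derivatives. For $r=0$, the time remaining between $x_d$ and the pole is $O(\nu)$, as are its derivatives. Combining this with Step 2, we find

$$
\nu t_d=h+\tilde O(\nu^{3/4}/\varsigma),\qquad \nu t_d'=h'+\tilde O(\nu^{3/4}/\varsigma^2),
$$

together with $h',v_d'=\tilde O(1/\varsigma)$ and $h''=\tilde O(1/\varsigma^2)$.

*The return map.* By Sec. IV B the jump equals $\mathrm{sgn}\sin\theta$. By Eq. (20), the coordinates $(\bar\ell,\bar\theta)$ at the next section satisfy, along any admissible curve,

$$
\frac{d\bar\theta}{d\theta}=-L\left[h'(\theta)+\tilde O(\nu^{3/4}/\varsigma^2)\right],\qquad
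\bar\ell-\ell_*=\tilde O(\nu^2),\qquad \frac{d\bar\ell}{d\theta}=\tilde O(\nu^2/\varsigma).\tag{30}
$$

For $\theta$ near $\theta_c$ the same estimates give $\partial_\ell\bar\theta=\tilde O(L)$ and $\partial_\ell\bar\ell=\tilde O(\nu^2)$. Integrating Eq. (16) gives $\bar\theta=\Omega T+O(T^{1/3})$ there, with $\bar\theta$ continuous in $T$. We define $\Theta=\bar\theta(\ell_*,\theta_c)$.

### F. Jump statistics: proof of the theorem

Call a measure *flat* if it is a mixture of uniform measures on admissible curves. Fix a large number $M$. We claim that, for large $T$, any signed density $\rho$ on an admissible curve evolves in one step as

$$
\rho\ \longmapsto\ \text{flat}+\text{fold}+\text{error}.\tag{31}
$$

The three terms have the following properties:

- The flat part has absolute mass at most $\int|\rho|\,d\theta$ and is positive if $\rho$ is.
- The fold consists of densities on admissible curves, with total norm at most $C_ML^{-1/2}\|\rho\|$.
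- The error has absolute mass at most $CL^{-1/2}\|\rho\|/M$, with $C$ independent of $M$.

It suffices to treat $0<\theta<\pi$. Assign the sets $\varsigma<\nu^{2/3}$ and $|\theta-\theta_c|<L^{-1/2}/M$ to the error.

Cut the remaining part of $|\theta-\theta_c|>ML^{-1/2}$ into cells on which $\bar\theta$ sweeps $[0,2\pi)$ once. By Eqs. (28) and (30), a cell has length $\asymp1/(L|h'|)\le CL^{-1/2}/M$, and its image is admissible. Removing the incomplete end cells and replacing $\rho$ by its cell averages costs at most $CL^{-1/2}\|\rho\|/M$.

On a cell, the relative variation of $d\bar\theta/d\theta$ is at most

$$
\frac{C}{L(\theta-\theta_c)^2}+\frac{\tilde O(\nu^{3/4})}{\varsigma\,|\theta-\theta_c|}.
$$

Here we used $h''(\theta_c)>0$, Eq. (28) and $h''=\tilde O(1/\varsigma^2)$. The integral of this bound is $CL^{-1/2}/M+\tilde O(\nu^{3/4})$. The cell images are therefore uniform within the allowed error.

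On the rest of the interval, $d\bar\theta/d\theta=-Lh'[1+o(1)]$. Its image consists of $O(M^2)$ pieces of admissible curves. Up to a relative error $o(1)$ they carry the density $\rho/(L|h'|)$, whose norm is at most $C_ML^{-1/2}\|\rho\|$. This is the fold, and Eq. (31) is proved.

*Part (a).* Consider the uniform probability measure on an admissible curve. Let $e_N$ be the total variation distance between its next $N$ jumps and fair coins, maximized over all such curves.

By Eq. (31), each half circle has a definite jump and a flat image of mass $\frac12$, up to $O(L^{-1/2})$. Hence $e_N\le e_{N-1}+CL^{-1/2}$, and $e_N\le CNL^{-1/2}$. By Sec. IV C and Eq. (31), the physical ensemble is flat up to $O(L^{-1/2})$ after the jump $j_0$. This proves Eq. (8).

*Part (b).* Let $\mathcal J_m(\rho)$ be the integral against $\rho$ of the jump made $m$ steps later, where $m=0$ denotes the imminent jump. Because jumps are bounded, errors contribute at most a constant times their mass.

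A flat measure of unit mass has $\mathcal J_0=O(\nu^{2/3})=o(L^{-1/2})$. For $m\ge1$, Eq. (31) and the bound on $e_m$ give $\mathcal J_m(\rho)=O(L^{-1/2})\|\rho\|$. A fold therefore contributes only $O(C_M/L)$ to $\mathcal J_m$ when $m\ge1$.

Let $\rho_+$ equal $1/2\pi$ on $(0,\pi)$ and vanish elsewhere. Outside the window $|\theta-\theta_c|\le ML^{-1/2}$, the contribution to $\mathcal J_1(\rho_+)$ is $O(L^{-1/2}/M)$.

Inside the window put $\xi=(\theta-\theta_c)\sqrt{Lh''(\theta_c)/2}$. Equation (30) and the bound on $\partial_\ell\bar\theta$ give $\bar\theta=\Theta-\xi^2+\tilde O(\nu^{1/4})$ on every admissible curve. Letting first $T$ and then $M$ tend to infinity, we obtain

$$
\mathcal J_1(\rho_+)=\frac1{2\pi}\sqrt{\frac2{Lh''(\theta_c)}}\int_{-\infty}^\infty\mathrm{sgn}\sin(\Theta-\xi^2)\,d\xi+o(L^{-1/2}).
$$

Insert $\mathrm{sgn}\sin\vartheta=\frac4\pi\sum_{l\ \rm odd}l^{-1}\sin l\vartheta$. Termwise integration is allowed because the truncated Fresnel integrals are $O(l^{-1/2})$, uniformly in the cutoff. Since

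$$
\int_{-\infty}^\infty\sin[l(\Theta-\xi^2)]\,d\xi=\sqrt{\pi/l}\,\sin(l\Theta-\pi/4),
$$

we find $\mathcal J_1(\rho_+)=\mathcal C/2+o(L^{-1/2})$. By reflection the other half circle gives $-\mathcal C/2$. Flat measures thus have $\mathcal J_1=o(L^{-1/2})$.

For $m\ge2$, Eq. (31) gives

$$
\mathcal J_m(\rho)=\mathcal J_{m-1}(\text{flat})+O(C_M/L+L^{-1/2}/M)\|\rho\|.
$$

Since $M$ is arbitrary, induction yields $\mathcal J_m(\rho)=o(L^{-1/2})\|\rho\|$.

Just before a jump $j_n$ with $n\ge1$, the physical ensemble has the form (31), because older folds have become flat up to $O(C_M/L)$. Its flat part has mass $1-o(1)$. Apart from mass $O(L^{-1/2}/M)$, we have $j_n=\mathrm{sgn}\sin\theta$. Weighting the ensemble with this sign and applying the formulas for $\mathcal J_m$ gives Eq. (9). ∎

## V. Discussions

### A. Phase-locked motion

Randomness cannot hold for almost all initial states at every large $T$. There is a constant $C$ such that, for large $T_1$, the interval $[T_1,T_1+CT_1^{1/3}]$ contains open windows with stable one-directional hopping. It also contains open windows with stable back-and-forth hopping.

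To prove this, restrict $\theta$ to a small fixed interval around $\theta_c$. The map $\ell\mapsto\bar\ell$ contracts the range $|\ell-\ell_*|\le\nu^{3/2}$ into itself, so it has a continuous fixed point $\ell(\theta,T)$. Evaluate all quantities there.

The derivative $\partial_\theta\bar\theta$ has opposite signs at the two ends of the $\theta$ interval. For a suitable integer $n$ of either parity, $\bar\theta-\theta-n\pi$ has opposite signs at the two ends of the $T$ interval. The Poincaré–Miranda theorem gives a common zero.

At this zero the Jacobian of the return map has trace $\tilde O(\nu^2)$ and determinant $\tilde O(\nu)$. The orbit is thus attracting and persists for nearby $T$. Even $n$ gives equal jumps and odd $n$ gives alternating ones. By Eq. (8), the ensembles of the theorem follow either pattern for $N$ steps with probability at most $2^{1-N}+CNT^{-1/6}$.

### B. Range of validity

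The results are asymptotic, and we have not computed how small $\omega_r$ or how large $T$ must be. The optical parameters of Ref. [4] satisfy our hypotheses, but we make no claim about its simulated values $\omega_r=0.1\kappa$ and $T\le300/\kappa$.

Equation (8) is informative for $N\ll T^{1/6}$. It does not determine the limit $N\to\infty$ at fixed $T$.

The model (1) neglects saturation and spontaneous-emission noise. It retains the retardation of the dipole and the field, which is omitted from the force analysis of Ref. [4]. Retardation is essential here, because it recaptures the atom and resets its action before each jump.

## VI. Conclusions and outlook

We have shown that the deterministic motion of an atom in a two-color pumped cavity converges to a fair random walk at the sharp rate $T^{-1/6}$. Cooling erases the oscillation amplitude, and the variable escape time stretches the phase by a factor of order $T^{1/3}$. Atoms that leave at nearly the earliest possible moment avoid this stretching. They produce the correlation (10) and the oscillation of the spreading rate with $T$.

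Two questions remain open. One is the long-time diffusion constant at fixed $T$ outside the locking windows. The other is how recoil noise and quantized motion modify Eq. (10), for which the threshold equation (6) offers a starting point.
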